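\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Charge self-trapping in hybrid density functionals:\\
A sharp dielectric threshold for the amount of exact exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much exact exchange a density functional needs to make
the delocalized state of an electron or a hole unstable. The full
many-electron functional of a stable three-dimensional insulator is
treated analytically, with relaxation of the valence electrons and of
classical ions. We prove that the critical fraction of long-range exact
exchange is $\alpha_c=(\ep_1\ep_2)^{-1/2}$, where $\ep_1$ and $\ep_2$ are
the two largest principal values of the static dielectric tensor given by
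the same functional. Below $\alpha_c$ the free carrier is protected by an
energy barrier, whatever the short-range terms of the functional. Above
$\alpha_c$ it localizes without a barrier. In a cubic crystal
$\alpha_c=1/\ep_0$, which replaces the value $1-1/\ep_\infty+1/\ep_0$
obtained earlier from a continuum model. For centrosymmetric crystals with
a zone-centre band edge we also settle the critical case and, for
isotropic screening, find the binding energy near the threshold. With the
ions clamped the threshold becomes $1/\ep_\infty$, and beyond it the
total-energy gap is strictly smaller than the eigenvalue gap.
\end{abstract}

\maketitle

\section{Introduction}

An adiabatic model of self-trapping has to describe two states, the free
carrier and the polaron, and the energy surface between them. The first
question about this surface is whether the free state is a local minimum.
If it is, the carrier must cross a barrier to become trapped. In continuum
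models the answer depends on the range of the coupling: in three
dimensions a short-range interaction leaves a barrier, while a polar
interaction makes the free state unstable \cite{Rashba,Emin}.

In density functional theory (DFT) the answer also depends on the
functional. Gavartin, Sushko and Shluger \cite{GSS} demonstrated this for
a hole in an embedded cluster of NaCl. They found only a delocalized
minimum with 20\% of exact exchange, both a delocalized and a self-trapped
minimum with 50\%, and only a self-trapped one in the Hartree-Fock limit.
They attributed the trend largely to the self-interaction error and
pointed out that it is hard to tell in advance when a given functional
will fail.

Much has since been done to remove this error. Functionals are tuned to
the generalized Koopmans condition \cite{Lany,Kokott,Falletta}, or the
polaron energy is expressed through properties of the neutral crystal
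\cite{Sadigh,Sio}; see Ref.~\onlinecite{Review} for a review. Tuned
screened hybrids are now used even for self-trapping rates
\cite{Turiansky}. To our knowledge, however, the amount of exchange at
which the free state loses its stability has been derived only in a
one-electron continuum model \cite{SioGiustino}. It is hard to obtain
numerically, because near the threshold the relevant states outgrow any
cluster or supercell.

In this paper we find the threshold for the many-electron functional of an
infinite crystal. If $\ep_1\ge\ep_2\ge\ep_3$ are the principal values of
the static dielectric tensor, the critical fraction of long-range exact
exchange is
\begin{equation}
\alpha_c=(\ep_1\ep_2)^{-1/2}. \label{ac}
\end{equation}
The band masses, the number of valleys, the short-range electron-phonon
coupling and the semilocal part of the functional do not otherwise enter.
We make no effective-mass or weak-coupling approximation, and we bound
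every term that is dropped.

Section II recalls the closest earlier results, and Section III defines
the functional and our assumptions. In Section IV we eliminate the
polarization of the crystal. The threshold is derived in Section V and its
vicinity is examined in Section VI. Section VII discusses the
consequences.

\section{Exact exchange and carrier localization: background}

In the Landau-Pekar model \cite{Pekar} a carrier attracts itself through
the potential $-(\ep_\infty^{-1}-\ep_0^{-1})/r$, where $\ep_\infty$ and
$\ep_0$ are the optical and static dielectric constants. (Atomic units are
used throughout.) Sio and Giustino \cite{SioGiustino} represented a hybrid
functional by adding the uncancelled self-repulsion $(1-\alpha)/r$, where
$\alpha$ is the fraction of exact exchange. They obtained localization
only for
\begin{equation}
\alpha>1-\ep_\infty^{-1}+\ep_0^{-1}. \label{old}
\end{equation}
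We shall see that the full functional localizes the carrier much earlier.

Two other lines of work are relevant. First, the choice
$\alpha=1/\ep_\infty$ is known to reproduce the long-range electronic
screening and is the basis of dielectric-dependent hybrids
\cite{Refaely,Skone}. Too much exchange favours localization
\cite{Mori}, and Vl\v{c}ek {\it et al.} \cite{Vlcek} found numerically
that it can localize a carrier in a rigid polymer chain. The theorem of
Perdew {\it et al.} \cite{Perdew}, which equates the generalized Kohn-Sham
gap with the total-energy gap, assumes that this does not happen.

Second, the Pekar functional has been derived rigorously in two related
settings. Lewin and Rougerie \cite{LR} treated a light distinguishable
particle in a crystal without exchange. Sok \cite{Sok} proved that an
electron binds by polarizing the Hartree-Fock Dirac sea at weak coupling.
We borrow from these works, and from Ref.~\onlinecite{CDL}, the idea of
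measuring the energy from that of the filled sea and extracting the
polaron attraction from its linear response. Neither setting has a
residual self-interaction, so neither has a threshold.

\section{Calculation procedure}

\subsection{Energy functional}

We discretize the functional on a fixed real-space grid with the
periodicity of the crystal. The grid may be arbitrarily fine. An index $x$
labels a grid point and a spin, $x-y$ is a difference of positions, and
$\br{x}=(1+|x|^2)^{1/2}$. The cell volume is $\Omega$. We call a function
{\it short-ranged} if it decays faster than any power. The symbol
$\|\cdot\|$ denotes the $\ell^2$, $L^2$ or Hilbert-Schmidt norm,
$\|\cdot\|_1$ the $\ell^1$ or trace norm, and $\|\cdot\|_\op$ the operator
norm. We write $a\lesssim b$ for $a\le Cb$. The positive constants $C$ and
$c$ depend only on the bounds in our assumptions.

Let $P$ be the self-consistent density matrix of the neutral crystal at
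its equilibrium geometry, $P^\perp=1-P$, and let $H$ be the corresponding
generalized Kohn-Sham Hamiltonian. We consider an excess electron and put
the zero of $H$ at the conduction band minimum. A state is specified by a
projector $P+Q$ and by lattice coordinates $u$, finitely many per cell,
with $\|Q\|$ and $\|u\|$ finite. For $u$ one may take the displacements of
all sublattices but one; acoustic strain is considered in Section VII.
The energy relative to the free carrier is
\begin{align}
E={}&\Tr(|H|Q^2)+\tfrac12\sum_{x,y}\rho(x)v(x-y)\rho(y)\nonumber\\
&-\tfrac12\sum_{x,y}v_{\rm ex}(x-y)|Q(x,y)|^2+E_{\rm loc}(Q,u).
\label{E}
\end{align}
The first term is the band energy $\Tr HQ$, rewritten using
$Q^2=P^\perp QP^\perp-PQP$. The excess charge is
$\rho(x)=Q(x,x)+b(x;u)$, where $b$ is the change of the ionic charge. The
Coulomb kernel is $v(r)=1/|r|$, with a finite value at $r=0$. The exchange
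kernel is
\begin{equation}
v_{\rm ex}=\alpha v+\mbox{a short-ranged real even function},
\end{equation}
with $0\le\alpha\le1$. Thus $\alpha$ is the {\it long-range} fraction of
exact exchange. It is zero for semilocal functionals, DFT+$U$ and screened
hybrids such as HSE. The substitution $Q\to-Q$, $P\to P^\perp$, $H\to-H$,
$b\to-b$ preserves the form of Eq.~(\ref{E}), so all results hold equally
for a hole, with the zero of $H$ at the valence band maximum.

We make three assumptions, the last of which is given in Section III\,C.

(i) The crystal is an insulator. The matrix $H$ is periodic and
short-ranged, and $P$ projects on its spectrum below a gap. The band edge
is reached at finitely many points $k_j$, and the conduction band energies
are at least $c\min_j|k-k_j|^2$. Degenerate bands are allowed. It follows
that $P$ and $|H|=H(1-2P)$ are short-ranged too.

(ii) The remaining terms are local. The energy $E_{\rm loc}$ is a sum over
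cells of translates of one function of finitely many entries of $Q$ and
$u$. This function has three continuous derivatives near the origin. Its
value and gradient vanish there, since the linear terms are either
contained in $H$ or cancel at equilibrium. It includes semilocal exchange
and correlation, Hubbard terms, and short-range forces with their
anharmonicity. Each displaced ion contributes to $b$ a neutral charge of
finite support, twice continuously differentiable in its displacement. We
write $b=b_1u+b_2(u)$ for the linear part and the remainder.

\subsection{States of the excess carrier}

Every projector with one excess electron, for which $-1$ is not an
eigenvalue of $Q$, has the form \cite{Halmos,HLS}
\begin{equation}
Q=\Phi+Q_Y,\qquad Q_Y=e^{Z-Z^\dagger}Pe^{Z^\dagger-Z}-P. \label{param}
\end{equation}
Here $\Phi=|\phi\rangle\langle\phi|$ with $\|\phi\|=1$ and $P\phi=0$.
Further, $Z=P^\perp ZP$, and $Y=Z+Z^\dagger$ satisfies $Y\phi=0$ and
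$\|Y\|_\op<\pi/2$. Both $\Phi$ and $Y$ are unique and depend continuously
on $Q$. The orbital $\phi$ describes the carrier, and $z=(Y,u)$ describes
the polarization of the crystal. We regard $z$ as a vector in a real
Hilbert space.

We characterize the orbital by its density, its kinetic energy and its
inverse participation ratio $\delta^2$:
\begin{equation}
n=|\phi|^2,\qquad T=\br{\phi,H\phi},\qquad \delta=\|n\|.
\end{equation}
The free carrier is the limit $T\to0$, $z\to0$, in which $E\to0$.

Let $\hat\phi(k)$ be the Bloch transform and $d=\min_j|k-k_j|$. By (i),
$\int d^2|\hat\phi|^2\lesssim T$. H\"older's inequality then gives
\begin{equation*}
\int|\hat\phi|^{4/3}\le
\Big[\int(d^2+T)|\hat\phi|^2\Big]^{2/3}
\Big[\int\frac{1}{(d^2+T)^{2}}\Big]^{1/3}\!\lesssim T^{1/2},
\end{equation*}
and the Hausdorff-Young inequality yields the Sobolev bound
\begin{equation}
\delta\lesssim T^{3/4}. \label{sob}
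\end{equation}
For an orbital of radius $L$ one has $T\sim L^{-2}$ and
$\delta\sim L^{-3/2}$.

\subsection{Dielectric response}

We separate the macroscopic part of the Hartree interaction. Let
$\theta(q)$ be smooth and even, with $0\le\theta\le1$, equal to one near
$q=0$ and to zero for $|q|\ge q_0$. Here $q_0<G_{\min}/2$, and $G_{\min}$
is the length of the shortest non-zero reciprocal lattice vector. With
$\hat\rho(q)=\sum_x\rho(x)e^{-iq\cdot x}$ and
$\int_q=\int d^3q/(2\pi)^3$, define
\begin{equation}
D(\rho)=\int_q v_L(q)|\hat\rho(q)|^2,\qquad v_L=\frac{4\pi\theta}{q^2}.
\end{equation}
The rest of the Hartree interaction is short-ranged. We add it to
$E_{\rm loc}$, call the sum $S(Q,u)$, and denote the Hessian of $S$ at the
origin by $S''$. The Hessian $M$ of the neutral crystal at zero
macroscopic field is given by
\begin{equation}
\br{z,Mz}=2\Tr(|H|Y^2)-\sum_{x,y} v_{\rm ex}|Y|^2+S''(z,z). \label{M}
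\end{equation}

(iii) The crystal is stable: $M\ge c$ for some choice of $\theta$. This
excludes soft electronic and lattice modes, including the transverse
optical modes at the zone centre.

The inverse of $M$ is short-ranged, by the usual commutator argument
\cite{CT}. Extend $M$ by the identity to the block-diagonal Hermitian
matrices. For a point $x_0$, let $\omega$ multiply $Y(x,y)$ by
$|x-x_0|+|y-x_0|$, and the coordinates of cell $R$ by $2|R-x_0|$. The
exchange term in Eq.~(\ref{M}) is a bounded multiplication and commutes
with $\omega$. All other factors are short-ranged, so all repeated
commutators of $\omega$ with $M$ are bounded, uniformly in $x_0$. The
identity $[\omega,M^{-1}]=-M^{-1}[\omega,M]M^{-1}$ transfers this property
to $M^{-1}$. Hence $M^{-1}$ maps vectors short-ranged about $x_0$ to
vectors of the same kind.

The charge induced to first order is $Bz=Y(x,x)+b_1u$. The response to a
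potential $U$ is $z=-M^{-1}B^\dagger U$, and the induced charge is
$-\mathcal RU$ with $\mathcal R=BM^{-1}B^\dagger$. Both responses have
periodic short-ranged kernels. Both vanish for constant $U$, because
$P^\perp P=0$ and $b$ is neutral. Since $\mathcal R$ is real, symmetric
and non-negative, the function
\begin{equation*}
\varrho(q)=\frac1\Omega\sum_{x\in{\rm cell}}\sum_y
\mathcal R(x,y)e^{iq\cdot(y-x)}
\end{equation*}
is smooth, even and non-negative, and $\varrho(0)=0$. Therefore
\begin{equation}
\varrho(q)=q\cdot\chi q+O(q^4),\qquad \ep=1+4\pi\chi. \label{eps}
\end{equation}
This $\ep$ is the static dielectric tensor of the functional, including
local fields, exchange and ionic relaxation. If $u$ is frozen, the same
construction gives the optical tensor.

We shall need one elementary estimate. Let $U$ contain only wave vectors
$|q|\le q_0$, and put
$\mathcal E_U(x)=\int\br{x-r}^{-4}|\nabla U(r)|\,d^3r$. Since $\nabla U$
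equals its convolution with a fixed short-ranged function,
\begin{gather}
|U(x')-U(x)|\lesssim\br{x-x'}^5\mathcal E_U(x),\label{smooth}\\
\|\mathcal E_U\|\lesssim\|\nabla U\|,\qquad
\|\mathcal E_U\|_\infty\lesssim\|\nabla U\|_\infty.\nonumber
\end{gather}
If a charge $\sigma$ obeys $|\sum\sigma U|\le a\|\nabla U\|$ for all such
$U$, then taking $\hat U=v_L\hat\sigma$ shows that
$D(\sigma)\le4\pi a^2$. Equation (\ref{smooth}) gives
$\|B^\dagger U\|\lesssim\|\nabla U\|$, and hence
\begin{equation}
D(Bz)\lesssim\|z\|^2. \label{DB}
\end{equation}

\section{Energy of a weakly localized carrier}

\subsection{Linear polarization}

Let $z_0=(Y_0,u_0)$ minimize
\begin{equation}
\mathcal Q(z)=\tfrac12\br{z,Mz}+\tfrac12D(n+Bz).
\end{equation}
Then $z_0=-M^{-1}B^\dagger V$, where $V$ is the macroscopic potential of
$n+Bz_0$. No two points in the support of $\theta$ differ by a non-zero
reciprocal lattice vector. On this support the induced charge is therefore
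$-\varrho\hat V$, and
\begin{equation}
\hat V=\frac{v_L\hat n}{1+v_L\varrho},\qquad
\mathcal Q(z_0)=\frac12\int_q\frac{v_L|\hat n|^2}{1+v_L\varrho}.
\end{equation}
By Eq.~(\ref{eps}), the last kernel differs from
$4\pi\theta/(q\cdot\ep q)$ by a bounded function. Also
$\int_{|q|<q_0}|\hat n|^2\lesssim\delta^2$. Removing $\theta$ changes the
real-space kernel by a short-ranged function, which again costs
$O(\delta^2)$. Thus
\begin{gather}
\mathcal Q(z_0)=\tfrac12{\sum_{x,y}}'n(x)G(x-y)n(y)+O(\delta^2),
\label{Q0}\\
G(r)=\big(\det\ep\;\,r\cdot\ep^{-1}r\big)^{-1/2},\nonumber
\end{gather}
where the prime excludes coincident positions. In the same way
$D(n)=\sum'n(x)n(y)/|x-y|+O(\delta^2)$.

Now use $|\hat V|\le v_L|\hat n|$. For the first line below, split the
integrals at $|q|=\delta^{2/3}$, with $|\hat n|\le1$ inside and the
Cauchy-Schwarz inequality outside. The second line needs no splitting:
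\begin{gather}
\|V\|_\infty\lesssim\delta^{2/3},\qquad
\|\nabla V\|^2\lesssim D(n)\lesssim\delta^{2/3},\nonumber\\
\|\nabla V\|_\infty+\|\nabla\nabla V\|\lesssim\delta. \label{V}
\end{gather}
The response kernel is short-ranged and annihilates constants. By
Eq.~(\ref{smooth}), for every $p$,
\begin{equation}
|Y_0(x,y)|\le C_p\br{x-y}^{-p}\mathcal E_V(x),\quad
|u_{0}(R)|\lesssim\mathcal E_V(R). \label{point}
\end{equation}
Consequently
\begin{equation}
\|z_0\|\lesssim D(n)^{1/2}\lesssim\delta^{1/3},\quad
\|Y_0\|_\op+\|u_0\|_\infty\lesssim\delta. \label{z0}
\end{equation}

\subsection{Corrections to linear polarization}

Consider any state with small $\delta$ and $\|z\|$. Write $z=z_0+\eta$ and
$t=\|\eta\|$. We shall show that all nonlinear corrections are at most of
order
\begin{equation}
\Delta=\delta^{5/3}+(\delta^{1/3}+t)\,t^2.
\end{equation}
Note that $\delta t\le\Delta$ and
$(\delta^{1/3}+t)(\delta^{4/3}+t^2)\le2\Delta$.

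The matrix $N=Q_Y-Y$ is a convergent power series that begins with
$N_2(Y)=ZZ^\dagger-Z^\dagger Z$. Substitute $z_0+\eta$ and expand. In each
product take the Hilbert-Schmidt norm of one factor, or of two for a trace
norm, giving preference to $\eta$. Take the operator norm of the others.
Equation (\ref{z0}), and Taylor's formula for $b_2$, give
\begin{equation}
\|N\|+\|Y^2\|+\|b_2(u)\|\lesssim\delta^{4/3}+t^2, \label{N}
\end{equation}
\begin{multline}
\|N-N_2(Y_0)\|_1+\|b_2(u)-b_2(u_0)\|_1\\
\lesssim\delta^{5/3}+\delta^{1/3}t+t^2. \label{N1}
\end{multline}
We now go through the terms of Eq.~(\ref{E}).

1) {\it Band energy.} Since $\Phi Q_Y=0$ and $Q_Y^2=\sin^2Y$, it equals
$T+\Tr(|H|\sin^2Y)$. Replacing $\sin^2Y$ by $Y^2$ costs
$O(\|Y^2\|^2)=O(\Delta)$.

2) {\it Short-range energy.} The entries of $\Phi$ on which $S$ depends
lie near the diagonal and have norm $O(\delta)$. The cubic remainder of
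$E_{\rm loc}$ is bounded by the sum of the cubed moduli of its arguments.
For $\Phi$, $z_0$, $\eta$ and $N$ these sums are of order $\delta^3$,
$\delta^{5/3}$, $t^3$ and $\|N\|^3$. The other terms that contain $N$ or
$b_2$ are of order $(\delta^{1/3}+t)(\delta^{4/3}+t^2)$ by Eq.~(\ref{N}).
Hence
\begin{equation*}
S=\tfrac12S''(z,z)+S''(\Phi,z)+O(\Delta),
\end{equation*}
with $|S''(\Phi,z)|\lesssim\delta\|z\|$.

3) {\it Exchange.} The term quadratic in $\Phi$ is
$-\frac\alpha2\sum'n(x)n(y)/|x-y|+O(\delta^2)$. In the term quadratic in
$Q_Y$ we may replace $Q_Y$ by $Y$, at a cost
$O(\|Y\|\|N\|+\|N\|^2)=O(\Delta)$. The cross term is $-\Tr KQ_Y$, where
$K(x,y)=v_{\rm ex}(x-y)\Phi(x,y)$. Splitting the sum at
$|x-y|=\delta^{-2/3}$ gives
\begin{equation*}
\|K\|^2\lesssim\sum_{x,y}\frac{n(x)n(y)}{\br{x-y}^2}\lesssim\delta^{4/3},
\end{equation*}
so $\Tr KN=O(\Delta)$.

The remaining term $\Tr KY$ decides whether exchange is screened. Because
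$P\phi=0$, we may subtract a constant under the sum:
\begin{multline*}
(KP)(x,y)=\phi(x)\sum_{y'}\big[v_{\rm ex}(x-y')-v_{\rm ex}(x-y)\big]\\
\times\phi^*(y')P(y',y).
\end{multline*}
The bracket is at most $C\br{x-y}^{-2}\br{y-y'}^2$. Therefore
$|KP(x,y)|\lesssim|\phi(x)|\br{x-y}^{-2}\psi(y)$, where $\psi$ is the
convolution of $|\phi|$ with a short-ranged function. The kernel
$\br{x}^{-4}$ is summable, so Young's inequality gives
$\|KP\|^2\lesssim\|n\|\,\|\psi^2\|\lesssim\delta^2$. As $Y$ has only
off-diagonal blocks, $|\Tr KY|\le2\|KP\|\|Y\|$. Exchange thus couples the
carrier to the polarization no more strongly than a short-range force
does. We collect the two couplings in
\begin{equation}
\ell(z)=S''(\Phi,z)-\Tr KY,\qquad|\ell(z)|\lesssim\delta\|z\|.
\label{ell}
\end{equation}
In particular $\ell(\eta)=O(\Delta)$.

4) {\it Macroscopic Hartree energy.} Write
$\rho=n+Bz+\sigma_1+\sigma_2$, where
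\begin{equation*}
\sigma_1(x)=\sum_y\big(|Z_0(x,y)|^2-|Z_0(y,x)|^2\big)+b_2(x;u_0).
\end{equation*}
Here $Z_0=P^\perp Y_0P$ also obeys Eq.~(\ref{point}). So $\sigma_1$ is a
sum of short-ranged neutral charges with amplitudes $O(\mathcal E_V^2)$,
and $\|\mathcal E_V^2\|\lesssim\delta^{4/3}$. By Eq.~(\ref{smooth}),
$|\sum\sigma_1U|\lesssim\delta^{4/3}\|\nabla U\|$ and
$D(\sigma_1)\lesssim\delta^{8/3}$. The norm $\|\sigma_2\|_1$ is bounded by
Eq.~(\ref{N1}), and $D(\sigma_2)\lesssim\|\sigma_2\|_1^2$. Using
Eqs.~(\ref{DB}) and (\ref{V}), we find
\begin{multline*}
|D(\rho)-D(n+Bz)|\lesssim
\delta^{4/3}\|\nabla V\|+\|V\|_\infty\|\sigma_2\|_1\\
+t\big(\delta^{4/3}+\|\sigma_2\|_1\big)
+\delta^{8/3}+\|\sigma_2\|_1^2\lesssim\Delta.
\end{multline*}

The terms we have retained add up to $T$, the self-exchange of $\phi$,
$\ell(z_0)$ and $\mathcal Q(z)$. Since $z_0$ minimizes $\mathcal Q$,
Eq.~(\ref{Q0}) yields
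\begin{multline}
E=T+\tfrac12W[n]+\ell(z_0)\\
+\tfrac12\br{\eta,M\eta}+\tfrac12D(B\eta)+O(\Delta), \label{main}
\end{multline}
where
\begin{equation}
W[n]={\sum_{x,y}}'n(x)\Big[G(x-y)-\frac{\alpha}{|x-y|}\Big]n(y).
\label{W}
\end{equation}
For small $\delta$ and $t$, assumption (iii) absorbs the part of $\Delta$
that depends on $t$. Hence
\begin{equation}
E\ge T+\tfrac12W[n]+\ell(z_0)+ct^2-C\delta^{5/3}. \label{low}
\end{equation}
Conversely, given $\phi$, choose $u=u_0$ and $Z=(1-\Phi)Z_0$. This
satisfies $Y\phi=0$ and has $t\lesssim\|Z_0\|_\op\lesssim\delta$. For this
state
\begin{equation}
E=T+\tfrac12W[n]+\ell(z_0)+O(\delta^{5/3}). \label{up}
\end{equation}

\section{Threshold for self-trapping}

Let $\mathcal B$ be the set of states with $T\le T_0$ and $\|z\|\le r_0$.
We take $r_0$ small, and then $T_0$ so small that $\|z_0\|\le r_0/2$.

\medskip\noindent{\bf Result 1.} {\it Under assumptions (i)--(iii), let
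$\alpha_c$ be given by Eq.~(\ref{ac}).

(a) If $\alpha<\alpha_c$, one can choose $T_0$ and $r_0$ so that
\begin{equation}
E\ge\tfrac12T+ct^2\quad\mbox{in }\mathcal B. \label{barrier}
\end{equation}
Every continuous path from the free carrier to a state of negative energy
crosses a barrier of height at least $\min(T_0/2,\,cr_0^2/4)$.

(b) If $\alpha>\alpha_c$, there is a continuous family of localized states
which starts from the free carrier and has $E<0$ throughout.}
\medskip

To prove (a), note that $r\cdot\ep^{-1}r\le|r|^2/\ep_3$, so that
\begin{equation}
G(r)\ge\alpha_c/|r|. \label{Gbound}
\end{equation}
The density $n$ is non-negative. With $\mu=\alpha_c-\alpha>0$ we therefore
have $W\ge\mu D(n)-C\delta^2$. Equations (\ref{z0}) and (\ref{ell}) give
\begin{equation*}
|\ell(z_0)|\le C\delta D(n)^{1/2}\le\tfrac12\mu D(n)+C\delta^2/\mu.
\end{equation*}
Inserting these bounds and Eq.~(\ref{sob}) in Eq.~(\ref{low}), we obtain
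\begin{equation*}
E\ge T+ct^2-CT^{5/4}-CT^{3/2}/\mu,
\end{equation*}
which implies Eq.~(\ref{barrier}) for small $T_0$. A path to negative
energy must leave $\mathcal B$. On the boundary either $T=T_0$, or
$\|z\|=r_0$ and so $t\ge r_0/2$. This proves (a).

To prove (b), let $w$ be a Bloch function at the band edge, with
$\Omega^{-1}\sum_{\rm cell}|w|^2=1$. Take a real normalized Gaussian $F$,
put $F_L(r)=L^{-3/2}F(r/L)$, and let $\phi$ be $P^\perp F_Lw$, normalized.
Since $Pw=0$, we have $\|PF_Lw\|=\|[P,F_L]w\|\lesssim1/L$. The
short-ranged matrix $H_+=HP^\perp$ annihilates $w$, so
\begin{multline*}
\br{F_Lw,H_+F_Lw}=-\tfrac12\sum_{x,y}w^*(x)H_+(x,y)w(y)\\
\times[F_L(x)-F_L(y)]^2.
\end{multline*}
Hence $T\lesssim L^{-2}$, $\delta\lesssim L^{-3/2}$ and
$|\ell(z_0)|\lesssim\delta^{4/3}\lesssim L^{-2}$.

The densities $n$ and $F_L^2|w|^2$ differ by $O(1/L)$ in $\ell^1$, and
their Coulomb potentials are $O(1/L)$. Replacing one by the other thus
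changes $W$ by $O(L^{-2})$. What remains is a Riemann sum, and
Eq.~(\ref{up}) becomes
\begin{gather}
E=\frac{I}{2L}+o(1/L),\qquad
I=\int_q\frac{4\pi g}{q^2}\,|\widehat{F^2}(q)|^2, \label{EL}\\
g=\frac{q^2}{q\cdot\ep q}-\alpha.\nonumber
\end{gather}
In an isotropic dielectric $g=\alpha_c-\alpha<0$, and any $F$ will do. In
general we stretch $F$ along the third principal axis, taking
$|\widehat{F^2}|^2=\exp(-q_1^2-q_2^2-s^2q_3^2)$. In polar coordinates
about this axis,
\begin{equation*}
I=\frac1{4\pi^{3/2}}\int
\frac{g(\vartheta,\varphi)\sin\vartheta\,d\vartheta\,d\varphi}
{(\sin^2\vartheta+s^2\cos^2\vartheta)^{1/2}}.
\end{equation*}
As $s\to\infty$ the total weight multiplying $g$ is of order $(\ln s)/s$,
while the weight outside any fixed belt around the equator is $O(1/s)$.
The normalized weight thus tends to the uniform measure on the equator,
where the mean of $g$ is
\begin{equation*}
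\int_0^{2\pi}\frac{d\varphi/2\pi}{\ep_1\cos^2\varphi+\ep_2\sin^2\varphi}
-\alpha=\alpha_c-\alpha<0.
\end{equation*}
So $I<0$ for a sufficiently large fixed $s$, and $E<0$ for all large $L$.
These states depend continuously on $L$ and tend to the free carrier as
$L\to\infty$. This proves (b).

\section{Self-trapping near the threshold}

At $\alpha=\alpha_c$ the short-range coupling $\ell(z_0)$ can be as large
as the kinetic energy, so more information is needed. In this Section we
assume that the functional is invariant under inversion. We also assume
that the band edge lies only at $k=0$ and that its Bloch functions
$w_1,\dots,w_\nu$ all have the same parity. This is the situation at the
top of the Cl $3p$ band of NaCl. The $w_j$ are taken orthonormal in the
cell average.

For small $k$, let $\mathcal U(k)$ be a smooth isometry from
$\mathbb C^\nu$ onto the $\nu$ lowest conduction bands, with
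$\mathcal U(0)=(w_1,\dots,w_\nu)$. Then
$\mathcal U^\dagger H\,\mathcal U=h(k)+O(k^3)$, where $h(k)\ge ck^2$ is
the quadratic Luttinger-Kohn matrix \cite{LK}. There is no linear term,
because the matrix is non-negative and vanishes at $k=0$. For a
$\nu$-component function $F$ on $\mathbb R^3$, define
\begin{gather*}
T_h[F]=\int_k\hat F^\dagger h\hat F,\quad
J[F]=\iint\frac{|F(r)|^2|F(r')|^2}{|r-r'|},\\
e_h=\inf_{\|F\|=1}\big(T_h[F]-\tfrac12J[F]\big).
\end{gather*}
The Pekar constant $e_h$ is finite by Hardy's inequality and negative by
scaling. For $h=k^2/2m$ it has the known value $-0.0543\,m$
\cite{Miyake,Lieb}.

\medskip\noindent{\bf Result 2.} {\it Under these additional assumptions,
Result 1(a) holds also at $\alpha=\alpha_c$. If $\ep$ is a scalar and
$\lambda=\alpha-1/\ep$ is positive and sufficiently small, then
\begin{equation}
\inf_{\mathcal B}E=e_h\lambda^2+O(\lambda^{5/2}), \label{pekar}
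\end{equation}
and $E\ge c$ on the boundary of $\mathcal B$. The constants are uniform
over any family of functionals for which the assumptions, including the
separation of the edge levels from higher bands, hold uniformly.}
\medskip

We first introduce an envelope. Fix a small $\kappa_0<G_{\min}/4$ and let
$\kappa\le\kappa_0$. Put $\hat F(k)=\mathcal U(k)^\dagger\hat\phi(k)$ for
$|k|<\kappa$, and $\hat F=0$ otherwise. The discarded part of $\phi$ has
band energy at least $c\kappa^2$, and
$\mathcal U(k)-\mathcal U(0)=O(k)$. Writing $Fw=\sum_jF_j(x)w_j(x)$, we
obtain $\|F\|\le1$ and
\begin{gather}
\|\phi-Fw\|\lesssim T^{1/2}/\kappa,\qquad
\|\nabla F\|^2\lesssim T,\nonumber\\
T\ge T_h[F]-C\kappa T. \label{env}
\end{gather}

Next we estimate $\ell(z_0)$. It is linear in $\Phi$ and in $V$, so
\begin{equation*}
\ell(z_0)=\sum_{x,y,x'}\phi^*(x)\,\Gamma(x,y;x')\,V(x')\,\phi(y).
\end{equation*}
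By Section III\,C, the kernel $\Gamma$ is periodic and short-ranged, and
$\sum_{x'}\Gamma=0$. It is also invariant under inversion. Expand $V(x')$
to first order about $x$. Arguing as for Eq.~(\ref{smooth}), the remainder
contributes $O(\delta\|\nabla\nabla V\|)=O(\delta^2)$. The leading term is
\begin{gather*}
\sum_{x,y}\phi^*(x)\,\nabla V(x)\cdot\Xi(x,y)\,\phi(y),\\
\Xi(x,y)=\sum_{x'}\Gamma(x,y;x')(x'-x).
\end{gather*}
Take $\kappa=\kappa_0$. Replace $\phi$ by $Fw$, and then $F(y)$ by $F(x)$.
By Eqs.~(\ref{V}) and (\ref{env}), each step costs $O(\delta T^{1/2})$. We
are left with the sum over $x$, $i$ and $j$ of
\begin{equation*}
\big[F_i^*F_j\nabla V\big](x)\cdot\big[w_i^*\,\Xi w_j\big](x).
\end{equation*}
The second factor is periodic. Its cell average is zero, because $\Xi$ is
odd and $w_i$, $w_j$ have the same parity. The first factor contains only
wave vectors shorter than $q_0+2\kappa_0<G_{\min}$. The sum therefore
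vanishes by Poisson's formula, and
\begin{equation}
|\ell(z_0)|\lesssim\delta^2+\delta T^{1/2}\lesssim T^{5/4}.
\label{parity}
\end{equation}
For $\alpha\le\alpha_c$, Eq.~(\ref{Gbound}) gives $W\ge0$. Equations
(\ref{low}) and (\ref{parity}) then imply Eq.~(\ref{barrier}), which
proves the first statement.

For scalar $\ep$ we have $W=-\lambda D(n)+O(\delta^2)$, so
\begin{equation}
E\ge T-\tfrac12\lambda D(n)+ct^2-CT^{5/4}. \label{iso}
\end{equation}
Equality holds, up to $O(T^{5/4})$, for the state used in Eq.~(\ref{up}).
Recall that $D(n)\lesssim T^{1/2}$. For small $\lambda$ the energy is thus
at least $c$ on the boundary of $\mathcal B$, and $E<0$ requires
$T\lesssim\lambda^2$.

For such a state take $\kappa=\lambda^{1/2}$. By Eq.~(\ref{env}),
$\|n-|Fw|^2\|_1\lesssim\lambda^{1/2}$. Both densities have $\ell^2$ norm
$O(T^{3/4})$, by the proof of Eq.~(\ref{sob}), and hence potentials
$O(\lambda)$. Poisson's formula gives $D(|Fw|^2)=J[F]$ as soon as
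$\theta=1$ for $|q|\le2\kappa$. Consequently
\begin{equation}
D(n)=J[F]+O(\lambda^{3/2}). \label{DJ}
\end{equation}
Equations (\ref{env}), (\ref{iso}) and (\ref{DJ}) give
\begin{equation*}
E\ge T_h[F]-\tfrac12\lambda J[F]-C\lambda^{5/2}
\ge e_h\lambda^2-C\lambda^{5/2},
\end{equation*}
where the last step uses scaling and $\|F\|\le1$.

For the opposite inequality, choose a normalized $F$ with
$T_h-\frac12\lambda J\le e_h\lambda^2+\lambda^3$. It has
$T_h\lesssim\lambda^2$. Cut it off at $|k|=\lambda^{1/2}$ and normalize it
again. This changes $F$ by $O(\lambda^{1/2})$ in norm and raises $T_h$ by
at most $O(\lambda^3)$. By Hardy's inequality it changes $J$ by
$O(\lambda^{3/2})$. Now put $\hat\phi=\mathcal U\hat F$. Then
$T=T_h+O(\lambda^{5/2})$ and Eq.~(\ref{DJ}) holds, so Eq.~(\ref{up}) gives
$E\le e_h\lambda^2+C\lambda^{5/2}$. This completes the proof.

\section{Discussion}

Equation (\ref{W}) contains the physical reason for the threshold. The
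Hartree self-repulsion of the carrier is screened by both the electrons
and the ions, whereas its self-exchange is not screened at long range. In
a cubic crystal the net self-interaction is $(\ep_0^{-1}-\alpha)/r$. The
model behind Eq.~(\ref{old}) leaves the Hartree self-repulsion unscreened
by the valence electrons. It therefore overestimates the threshold by
$1-\ep_\infty^{-1}$.

Our proofs apply both with and without ionic relaxation. A cubic crystal
thus has three regimes. For $\alpha<1/\ep_0$ the free carrier is locally
stable. For $1/\ep_0<\alpha<1/\ep_\infty$ it is locally stable in the
rigid lattice but self-traps when the ions move. For $\alpha>1/\ep_\infty$
it localizes even in the rigid lattice. In each inequality the dielectric
constant is that of the functional in question. Several consequences
follow.

1) The measured constants of NaCl \cite{Kittel}, $\ep_0\approx5.9$ and
$\ep_\infty\approx2.25$, place the two thresholds near 0.17 and 0.44.
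Equation (\ref{old}) gives about 0.7. With 50\% of exact exchange the free
hole is unstable provided only that the calculated $\ep_0$ exceeds 2. The
delocalized minimum found with this functional in Ref.~\onlinecite{GSS} is
confined to a quantum cluster of 22 ions, and it does not correspond to a
stable band state of the infinite crystal. The B3LYP functional, with
$\alpha=0.2$, lies close to the lower threshold. Result 2 shows that just
above this threshold the carrier forms a shallow large polaron, which is
still separated by a barrier from any small one.

2) Semilocal functionals, DFT+$U$ and screened hybrids of the HSE type
have $\alpha=0$. They give a barrier around the free carrier in every
crystal satisfying (i)--(iii). No tuning of short-range parameters can
remove it, even if the tuning enforces the Koopmans condition for the
small polaron. In a polar crystal the Landau-Pekar theory has no barrier
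at the free state. This difference matters when barriers or rates are
extracted from such functionals. The coupling $\lambda$ in
Eq.~(\ref{pekar}) equals the Pekar coupling exactly when
$\alpha=1/\ep_\infty$.

3) Clamp the ions and let $\alpha$ exceed the threshold of the optical
tensor. Result 1(b) then lowers the energies of both the added electron
and the hole. The total-energy gap of the infinite crystal is therefore
strictly smaller than the eigenvalue gap, and the delocalization premise
of Ref.~\onlinecite{Perdew} fails. This happens in the Hartree-Fock
approximation for every polarizable crystal satisfying our assumptions. It
happens in PBE0 whenever the calculated $\ep_\infty$ exceeds 4. It also
happens in a layered crystal, $\ep_1=\ep_2>\ep_3$, if $1/\alpha$ is set to
the arithmetic mean of the principal optical constants. The effect is easy
to miss. For $m=1$ and $\lambda=0.1$, the leading term of
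Eq.~(\ref{pekar}) is only 15~meV, and the polaron radius is a few tens of
bohr.

4) Acoustic deformation can be included in the deformation potential form,
by adding the local strain to the coordinates $u$. Suppose that the
crystal is centrosymmetric and that (iii) holds with the strains treated
as independent variables. A uniform strain is even and an electric field
is odd, so $\ep$ is the same whether the strain is free or frozen. Our
lower bounds hold for free strain and our upper bounds for zero strain.
Both results therefore hold for the physical, compatible strain fields. In
a piezoelectric crystal the barrier is established only at fixed strain.

Finally, we note the limits of the analysis. It concerns classical ions
and single determinants, and the constants in the error terms may depend
on the grid, although the formula for the threshold does not. Equation
(\ref{pekar}) gives the lowest energy near the free state; we have not
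proved that a minimizer exists. Nor do our results give the energy of a
small polaron such as the $V_k$ centre, which may be stable behind the
barrier when $\alpha<\alpha_c$. No criterion based on bands and dielectric
constants alone could do so. Changing the local function in $E_{\rm loc}$
away from the origin leaves $H$, $M$ and $\ep$ intact, yet shifts the
energy of a strongly localized state at will. The stability of the free
state, by contrast, can be decided from the dielectric tensor of the
neutral crystal before any polaron calculation is made.

\end{document}
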